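# Chirikov's diffusion exponent as the break-up threshold of invariant curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the local diffusion rate $D$, measured with smooth time windows, near an invariant curve of an analytic standard-like map. The rotation number may be any number of bounded type. Near a resonance of period $q$ we prove $D\le Cq^{-5}$ with no further assumption. If the motion on the curve satisfies a real distortion bound, we prove a dichotomy. Either the curve is a KAM curve, or the maximal rate near the unstable periodic orbit is comparable to $q^{-5}$ at every deep resonance, principal or not. For the critical standard map this gives the exponent $\alpha\ge5$ unconditionally. It gives $\alpha=5$ under the distortion bound, which we do not verify for that map.

---

Since the work of Greene, Shenker, Kadanoff and MacKay [1–3], the destruction of an invariant curve of an area-preserving map has been described by renormalization. Part of this description is now rigorous. Arioli and Koch constructed the critical fixed point [4], and Koch obtained non-smooth golden tori for a class of Hamiltonian flows [5]. To our knowledge it has not been proved that the critical standard map is attracted to the fixed point.

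Less is known about transport near such a curve. Chirikov argued from resonance overlap that the frequency near the convergent $p_n/q_n$ changes by about $q_n^{-2}$ in a time of about $q_n$ [6]. This gives $D\sim q_n^{-\alpha}$ with $\alpha=5$. Ruffo and Shepelyansky measured $\alpha=4.99\pm0.02$ at the golden curve of the standard map, and pointed out the importance of non-principal resonances [7]. Chirikov and Shepelyansky later based a theory of Poincaré recurrences on this law, and argued that it extends to all bounded continued fractions [8]. These results are heuristic or numerical, and we know of no proof of either an upper or a lower bound.

In this Letter we prove the upper bound in general, and the lower bound under a compactness condition on the one-dimensional dynamics. No fixed point, scaling factor or resonance overlap is assumed. We show that the window averages of $x$ and $y$ are coordinates in which the measured quantity is exactly the perturbation of an integrable map. The size $q^{-5}$ then turns out to be the threshold of the KAM theorem.

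Averages of iterates have been used as conjugacies by Herman [9], as frequencies by Laskar [10], and as adiabatic invariants by Gelfreich and Vieiro [11]. We also need to pass from real to complex bounds. This step is familiar for critical circle maps [12], but our argument for twist maps is different.

We consider the map $F$ given by
$$\bar y=y+f(x),\qquad \bar x=x+\bar y, \tag{1}$$
where $f$ is real analytic, with period 1 and mean zero. An orbit is a sequence $X=(X_k)$ with $X_{k+1}-2X_k+X_{k-1}=f(X_k)$. Its momenta are $y_k=X_k-X_{k-1}$, and $F$ shifts the sequence.

Let $\Gamma$ be an invariant curve around the cylinder. We assume that its rotation number $\omega$ is of bounded type, $|q\omega-p|\ge\gamma/q$. By Birkhoff's theorem $\Gamma$ is a Lipschitz graph, and the motion $x\mapsto g(x)$ on it satisfies $g+g^{-1}=2x+f$. Hence
$$X_{k+1}-g(X_k)=g^{-1}(X_k)-X_{k-1}$$
never changes sign, and $g^{-k}(X_k)$ is monotone along every orbit.

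The *phase* is the continuous nondecreasing function $\theta$ with $\theta(x+1)=\theta(x)+1$ and $\theta\circ g=\theta+\omega$. The *phase length* of an interval $J$ is $|\theta(J)|$. The *drift* of an orbit on a time interval is the total change of the monotone sequence $\theta(X_k)-k\omega$.

We use the windows of [7]. Fix an integer $\beta\ge1$. Let $w_k$ be proportional to $\sin^{2\beta}(\pi k/T)$ for $0\le k\le T$ and zero otherwise, with $\sum w_k=1$. The diffusion rate between two consecutive windows is
$$D_T(X)=\frac1T\Big(\sum_k w_k\,y_{k+T}-\sum_k w_k\,y_k\Big)^2 . \tag{2}$$

**Theorem 1.** *If the drift of $X$ on $0\le k\le2T$ is at most $L/T$, then $D_T(X)\le C(1+L)^2T^{-5}$, where $C$ depends only on $\gamma$ and $\beta$.*

Now fix $\Lambda\ge1$, $\kappa>0$ and an integer $M\ge1$. A *resonance* is a reduced fraction $p/q$ with $|\omega-p/q|\le\Lambda/q^2$. All convergents qualify, and any non-principal series of bounded depth qualifies for suitable $\Lambda$.

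Let $P$ be an action-minimizing periodic orbit of type $p/q$. This is the unstable orbit of the resonance. Put $T=Mq$; the measurement in [7] has $M=100$. Define $\mathcal D(p/q)$ as the supremum of $D_T$ over all orbits that follow some time shift of $P$ within phase distance $\kappa/q$ for $0\le k\le 2T$. The drift of $P$ over one period is $|p-q\omega|\le\Lambda/q$, so Theorem 1 gives $\mathcal D(p/q)\le Cq^{-5}$.

For the lower bound we assume the following real bound.

**(R)** *The map $g$ is a $C^1$ diffeomorphism with dense orbits. For every $\delta>0$ there is $\epsilon>0$ such that, for all $k\neq0$, $\log Dg^k$ varies by at most $\delta$ on each interval of phase length at most $\epsilon/|k|$.*

We call $\Gamma$ a *KAM curve* if $g$ is analytically conjugate to the rotation. Such curves satisfy (R). More generally, the distortion estimate in (R) holds if the functions $\log Dg^{q_n}$ are uniformly Hölder on the phase scales $1/q_n$, as one sees by expanding $k$ in the $q_n$. This is the behaviour expected of self-similar critical curves [2,3,13].

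**Theorem 2.** *Assume* (R).

*(a) If $\Gamma$ is a KAM curve, then $\mathcal D(p/q)\le Cq^{-4\beta-3}$ for all resonances with large $q$.*

*(b) Otherwise there are $c,C>0$ such that, for every resonance with large $q$,*
$$c\,q^{-5}\le\mathcal D(p/q)\le C\,q^{-5}. \tag{3}$$

For the standard map, $f=-(K/2\pi)\sin2\pi x$, let $K_g$ be the supremum of the parameters at which a golden curve exists. The curve exists at $K_g$, as a limit of uniformly Lipschitz graphs. It is not a KAM curve, because KAM curves persist under perturbation [14]. Thus the upper bound in (3) holds at $K_g$, and the lower bound holds there if (R) does.

We turn to the proofs. Constants $c,C$ do not depend on the scale or on the base point, and $A\asymp B$ means $cB\le A\le CB$. Put $W_k=T^{-1}\sum_{t=0}^{T-1}w_{k-t}$, let $\Delta$ denote the second difference, and define
$$\Theta=\sum W_kX_k,\qquad \Omega=\sum W_ky_k,\qquad \phi=\sum(\Delta W)_kX_k .$$
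These quantities depend only on $X_0,\dots,X_{2T}$. Since $W_k-W_{k-1}=(w_k-w_{k-T})/T$, we have the exact identities
$$\Theta\circ F=\Theta+\Omega+\phi,\qquad \Omega\circ F=\Omega+\phi,\qquad D_T=T\phi^2. \tag{4}$$
The weights satisfy
$$W_k=O(T^{-1}),\quad W_{k+1}-W_k=O(T^{-2}),\quad (\Delta W)_k=O(T^{-3}),\quad \sum|(\Delta^2W)_k|=O(T^{-4}).$$

*Proof of Theorem 1.* Let $h$ be a monotone right inverse of $\theta$. The periodic function $u(t)=h(t)-t$ has variation at most 2. Let $\bar u$ be its mean.

Let $A_i$ be the average of the shifts by $(j-j')\omega$ over $0\le j,j'<q_i$. Then $1-A_i=\Delta B_i$, where $\Delta$ has step $\omega$ and $B_i$ is a combination of shifts of total weight at most $q_i^2$. These operators commute. The Denjoy–Koksma inequality [9] therefore gives $|u_i|\le2/q_i$ for $u_i=A_i\cdots A_1(u-\bar u)$.

Hence $u_{i-1}-u_i=\Delta B_iu_{i-1}$ with $|B_iu_{i-1}|\le Cq_i$. Summing up to the last $q_i\le T$, we obtain $u-\bar u=\Delta b+e$ with $|b|\le CT$ and $|e|\le C/T$. Summation by parts gives, for any finitely supported weights $a_k$,
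$$\Big|\sum a_k\big(u(t+k\omega)-\bar u\big)\Big|\le CT\sum|(\Delta a)_k|+\frac CT\sum|a_k|. \tag{5}$$

Put $x_k=h(\theta(X_0)+k\omega)$. Both $x_k$ and $X_k$ have phase within $L/T$ of $\theta(X_0)+k\omega$. For $0\le k\le2T$ the points $k\omega$ are $\gamma/(2T)$-separated modulo 1. So the intervals between $x_k$ and $X_k$ cover the circle at most $C(1+L)$ times, and $\sum|X_k-x_k|\le C(1+L)$.

Apply (5) with $a=\Delta W$, which annihilates affine sequences, and then with $a=W$. We get
$$|\phi(X)|\le \frac{C(1+L)}{T^3},\qquad |\Theta(X)-\theta(X_0)-c_T|\le \frac{C(1+L)}T, \tag{6}$$
where $c_T$ does not depend on $X$. The theorem follows from (4). ∎

From now on we assume (R). Let $\ell(x,t)$ be the length of the interval of phase length $t$ that starts at $x$. Write $x_k=g^k(x)$ and $v_k=Dg^k(x)$.

**Lemma 1.** *(i) Adjacent intervals of equal phase length have comparable lengths. Consequently $\ell(x,t/m)/\ell(x,t)$ is bounded below for each $m$, and tends to zero uniformly as $m\to\infty$.*

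*(ii) The sums of $v_k$ over two time intervals of length $\asymp T$, at distance $O(T)$ from each other, are comparable. The same holds for $1/(v_kv_{k+1})$.*

*(iii) $\ell(x_k,1/T)\asymp v_k\,\ell(x,1/T)$ for $k=O(T)$, and $\sum_{k=0}^{2T}\ell(x_k,1/T)\asymp1$.*

*Proof.* By subdivision, $g^k$ has bounded distortion on intervals of phase length $O(1/|k|)$. Take $q=q_n$ and a point $z$ with $Dg^q(z)=1$. For $0\le k<q$,
$$Dg^q(g^kz)=Dg^k(g^qz)/Dg^k(z)\asymp1 .$$
The points $g^kz$ leave no gap of phase length greater than $2/q$. Hence $Dg^{q_n}\asymp1$ everywhere.

For (i), choose $n$ so that $|q_n\omega-p_n|$ is comparable to the given phase length and at most half of it. The two intervals are covered by boundedly many consecutive images of one interval under $g^{q_n}-p_n$. These images have comparable lengths, and each of the two intervals contains one of them.

For (ii), use $v_{k+q_n}\asymp v_k$, with $q_n\asymp T$ not exceeding the length of either time interval.

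The first claim in (iii) is bounded distortion. For the second, the intervals overlap a bounded number of times, and they cover the circle once their phase length is multiplied by a constant. ∎

We shall use the two-constants theorem in the following form, obtained by applying it to each variable in turn. Let $U$ be a bidisc with real centre, and $sU$ the concentric bidisc scaled by $s$. Suppose a holomorphic function is bounded by $A$ on $U$, and by $a\le A$ at the real points of $sU$. Then it is bounded by $A^{1-\nu}a^\nu$ on $\frac12U$, with $\nu=\nu(s)>0$.

Write a segment near the curve as $X_k=x_k+v_k\xi_k$, $|k|\le N$. The linearized equation says that $v_kv_{k+1}(\xi_{k+1}-\xi_k)$ is constant. Its solution with end values $\xi_\pm$ is
$$\xi^0_k=(1-s_k)\xi_-+s_k\xi_+,\qquad s_k=\frac1\tau\sum_{j=-N}^{k-1}\frac1{v_jv_{j+1}},$$
where $\tau$ is chosen so that $s_N=1$. By Lemma 1(ii), $c\le s_0\le1-c$.

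**Lemma 2 (complex bounds).** *There is an integer $m\ge2$ such that for every $\eta>0$ there is $\epsilon>0$ with the following property. Let $N$ be a power of $m$, let $x$ be any point, and put $R=\ell(x,\epsilon/N)$. Then there are holomorphic functions $\xi_k(\xi_-,\xi_+)$, $|k|\le N$, on the bidisc $|\xi_\pm|<R$, with*
$$|\xi_k-\xi_k^0|\le\eta R .$$
*For real $\xi_\pm$ they describe the only real orbit segment with these ends.*

*Proof.* Choose $m$ so that $\ell(x,t/m)\le\ell(x,t)/16$ always. We may assume that $\eta$ is small in terms of $m$. A small $\delta$ will be chosen after $\eta$. By (R) and Lemma 1(i), we can then take $\epsilon$ so small that $\log Dg^k$ varies by at most $\delta$ on $[x-R,x+R]$ for all $N$ and all $|k|\le mN$.

For $N=1$ we must solve $2X_0+f(X_0)=X_{-1}+X_1$. Here $2+f'=Dg+Dg^{-1}$ is positive. The real solution is unique and extends holomorphically, with nonlinear part $O(R^2)$. This proves the claim for small $\epsilon$.

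Assume the claim for $N$, and consider a segment $|k|\le mN$. Apply the hypothesis at the base points $x_{jN}$, $|j|<m$. In the variables $\xi$ their bidiscs have radii between $R/2$ and $2R$. We obtain $2m-1$ equations
$$\xi_{jN}=\Xi_j\big(\xi_{(j-1)N},\xi_{(j+1)N}\big). \tag{7}$$
Each $\Xi_j$ is a convex combination with weights at least $c$, plus an error bounded by $2\eta R$. The linear system has a bounded inverse. By Cauchy's estimate the errors have Lipschitz constant $O(\eta)$ where $|\xi|\le R/4$.

For $|\xi_\pm|<R/8$ the contraction principle therefore gives a unique solution of (7) with all $|\xi_{jN}|\le R/4$. It is holomorphic in $\xi_\pm$. Filling in the other times by the hypothesis, we get
$$|\xi_k-\xi^0_k|\le C\eta R\qquad(|\xi_\pm|<R/8), \tag{8}$$
where $\xi^0$ now refers to the long segment.

To recover the constant lost in (8), we estimate the real solution separately. Along a real orbit segment with $|\xi_\pm|<R/8$, the sequence $z_k=g^{-k}(X_k)-x$ is monotone. Hence $|\xi_k|\le R/4$ and $|z_k-\xi_k|\le C\delta R$ throughout. The segment thus satisfies (7) and coincides with the solution just found.

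Such a segment exists. Indeed, orbits are the critical points of $\sum H(X_k,X_{k+1})$, where
$$H(x,x')=\int_{g(x)}^{x'}\big(g^{-1}(t)-x\big)\,dt\ \ge\ c\,(x'-g(x))^2,$$
and this sum has a minimizer with the given ends. Our real solution is therefore the minimizer.

Substituting $t=g^{k+1}(x+z)$ and using the distortion bound gives
$$H(X_k,X_{k+1})=\tfrac12\big(1+O(\delta)\big)\,v_kv_{k+1}(z_{k+1}-z_k)^2 .$$
Let $Q(z)=\sum v_kv_{k+1}(z_{k+1}-z_k)^2$, and let $z^0$ minimize $Q$ with the same ends. Comparing actions, we find
$$Q(z-z^0)=Q(z)-Q(z^0)\le C\delta\,Q(z^0)\le C\delta R^2/\tau .$$
The Cauchy–Schwarz inequality gives $|z_k-z_k^0|^2\le\tau Q(z-z^0)$. Hence $|\xi_k-\xi_k^0|\le C\sqrt\delta\,R$ for real data.

Together with (8), the two-constants theorem yields
$$|\xi_k-\xi_k^0|\le C\eta^{1-\nu}\delta^{\nu/2}R\qquad(|\xi_\pm|<R/16).$$
The next radius $R'=\ell(x,\epsilon/(mN))$ lies between $cR$ and $R/16$. For small $\delta$, independent of $N$, the bound is at most $\eta R'$. This closes the induction. ∎

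Next we show that $(\Theta,\Omega)$ are coordinates on boxes of the natural size. Fix $L$, and call an orbit *slow* if its drift on every time interval of length $T$ is at most $L/T$. For a slow orbit put $\ell_k=\ell(X_k,1/T)$. Lemma 1 with $x=X_0$ gives $\ell_k\asymp v_k\ell_0$ for $k=O(T)$, and $\sum_{k=0}^{2T}\ell_k\asymp1$.

**Lemma 3.** *There are $\rho,a>0$ such that the following holds for large $T$ and every slow minimizing orbit $X$.*

*(i) On the bidisc*
$$U(X)=\{|\Theta-\Theta(X)|<\rho/T,\ \ |\Omega-\Omega(X)|<\rho/T^2\}$$
*there are holomorphic functions $Y_k(\Theta,\Omega)$, $|k|\le2T$, equal to $X_k$ at the centre. At real points they form an orbit with coordinates $(\Theta,\Omega)$. Moreover $|Y_k-X_k|\le C\ell_k$ and $|\phi(Y)|\le CT^{-3}$ on $U(X)$. We call this family the chart of $X$.*

*(ii) Let $X'$ be slow, with $X'_k>X_k$ for all $k$ and $\Theta(X')-\Theta(X)\le a/T$. Then for $0\le t\le T$ the orbit $F^tX'$ belongs to the chart of $F^tX$, at a point of $\frac14U(F^tX)$.*

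*Proof.* Let $d_k$ be either $X_k'-X_k$, with $X'$ as in (ii) for $a=1$, or a positive solution of the linearized equation along $X$. We first prove the Harnack inequality
$$d_k/\ell_k\asymp d_0/\ell_0\qquad(|k|\le2T). \tag{9}$$

By (6), the phases of $X_k$, $X'_k$ and $x_k=g^k(X_0)$ differ by $O(1/T)$ for $|k|\le3T$. Take $\eta$ small in Lemma 2, and a power $N$ of $m$ with $N/T$ small but bounded below. On each block $[(j-1)N,(j+1)N]$ in this time range, the ends of $X$ and $X'$ then lie in half of the bidisc based at $x_{jN}$.

By Cauchy's estimate, $e_k=d_k/v_k$ satisfies on the block
$$e_k=(1-s_k+O(\eta))\,e_{(j-1)N}+(s_k+O(\eta))\,e_{(j+1)N}.$$
At the centre of the block both coefficients exceed $c/2$. Positivity gives $e_{(j\pm1)N}\le(2/c)\,e_{jN}$ for each $j$, so consecutive samples are comparable. For small $\eta$, all values on a block are then comparable. There are boundedly many blocks, which proves (9).

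The same bound on the coefficients lets us solve each three-point relation for either outer sample, on a neighbourhood of uniform size. Start from $Y_{\pm N}=X_{\pm N}+b_\pm\ell_{\pm N}$. After boundedly many steps we obtain holomorphic functions $Y_k(b_-,b_+)$ on a bidisc of fixed radius, with $|Y_k-X_k|\le C\ell_k$.

For small real $b$ they form an orbit, by the uniqueness in Lemma 2 and in the implicit function theorem. By analyticity they do so for all real $b$. Lemma 2 also shows that every real orbit with small $b$ belongs to this family.

Since $\sum\ell_k\le C$, the functions
$$T\big(\Theta(Y)-\Theta(X)\big),\qquad T^2\big(\Omega(Y)-\Omega(X)\big),\qquad T^3\phi(Y)$$
are bounded; for the last one we also use (6). To prove (i), it remains to bound the Jacobian of the first two from below at $b=0$.

A minimizing orbit has no conjugate points, so its linearized equation has a positive solution $d_k$. By (9) we can normalize it so that $d_k\asymp\ell_k$. A second solution is $d_kt_k$, where $t_{k+1}-t_k$ is proportional to $1/(d_kd_{k+1})$, with $t_0=0$ and $t_{2T}=1$. Both solutions correspond to bounded vectors in the $b$-plane. The Jacobian evaluated on this pair equals
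$$T^3\sum_{j<k}\big(W_{j+1}W_k-W_jW_{k+1}\big)\,d_jd_k\,(t_k-t_j). \tag{10}$$

The sequence $W$ is a convolution of two log-concave sequences, and so is log-concave [15]. Hence every term of (10) is nonnegative. For $j\in[T/3,2T/3]$ and $k\in[4T/3,5T/3]$, the first factor is at least $W_j(W_k-W_{k+1})\ge cT^{-3}$. By Lemma 1, $t_k-t_j\ge c$ there, and the sums of $d$ over both ranges are $\asymp1$. So (10) is at least $c$, and the inverse function theorem proves (i).

For (ii), inequality (9) gives $\Theta(X')-\Theta(X)=\sum W_kd_k\asymp d_0/(\ell_0T)$. Thus $d_k\le Ca\,\ell_k$ for $|k|\le2T$. For small $a$, this puts $F^tX'$ in the required part of the chart. ∎

The pair $(\Theta,\Omega)$ is a local diffeomorphism at each real point of a chart. So if a slow minimizing orbit $X'$ belongs to the chart of $X$, the two charts agree near $X'$. They then agree on all of $U(X)\cap U(X')$.

The last ingredient is Rüssmann's translated curve theorem [16]. Its exact dependence on the width of the strip produces the exponent 5, so we include a proof, in the Lagrangian form of [14].

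**Lemma 4.** *Let $r$ be of bounded type with constant $\gamma'$. Let $\phi(\Theta,\Omega)$ be real analytic and of period 1 in $\Theta$. Suppose that $|\phi|\le\epsilon\sigma^3$ for $|{\rm Im}\,\Theta|<\sigma$ and $|\Omega-r|<\sigma^2$, where $\sigma\le1$ and $\epsilon\le\epsilon_*(\gamma')$. Then there are a constant $\lambda$ and a real analytic periodic function $u$ such that*
$$u_+-2u+u_-=\phi(t+u,\ r+u-u_-)+\lambda,\qquad u_\pm(t)=u(t\pm r). \tag{11}$$
*Moreover $|u'|\le C\epsilon$ and $|u-u_-|\le C\epsilon\sigma^2$, with $C=C(\gamma')$.*

*Proof.* For real $|b|\le1$, the operator $\chi\mapsto\chi-e^b\chi_-$ is invertible on functions of mean zero. Its inverse has norm at most $C/d$ when the strip shrinks by $d$. This is Rüssmann's estimate. It follows from the Cauchy–Schwarz inequality and $\sum_{0<j\le J}\|jr\|^{-2}\le CJ^2$, where $\|\cdot\|$ is the distance to the integers.

We use Newton's method, starting from $u=0$, $\lambda=0$ on the strip of half-width $\sigma/2$. At step $n\ge0$ we shrink the strip by $\sigma/(8(n+1)^2)$, so that its half-width stays above $\sigma/4$. We maintain the bounds
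$$|u|\le\sigma/4,\quad |u-u_-|\le\sigma^2/4,\quad |u'|\le1/4,\quad |u'-u'_-|\le\sigma. \tag{12}$$

Let $E$ be the left side of (11) minus the right side, with $|E|\le\epsilon_n\sigma^3$, and put $v=1+u'$. A correction $(v\zeta,\lambda')$ changes $E$, to first order, by
$$\zeta E'+v_+(\zeta_+-\zeta)-(1+\phi_\Omega)\,v_-(\zeta-\zeta_-)-\lambda' .$$
We ignore $\zeta E'$ and set the rest equal to $-E$.

Since $\phi_\Omega=O(\epsilon\sigma)$, we can write $\log(1+\phi_\Omega)=b+\psi-\psi_-$ with $b=O(\epsilon\sigma)$. Here $|\psi|\le C(n+1)^2$ on a slightly smaller strip, and $\psi=O(\epsilon)$ for $|{\rm Im}\,t|<\sigma/8$. With $\chi=e^{-\psi}vv_+(\zeta_+-\zeta)$, the equation becomes
$$\chi-e^b\chi_-=e^{-\psi}v\,(\lambda'-E).$$

The mean $\bar\chi$ and the constant $\lambda'$ are fixed by two conditions. The two sides must have equal means, and $e^\psi\chi/(vv_+)$ must have mean zero. In the unknowns $A=\bar\chi/\sigma^2$ and $B=\lambda'/\sigma^3$, these conditions read
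$$O(\epsilon)A+c_1B=O(\epsilon_n),\qquad c_2A+O(1)B=O(\epsilon_n),$$
with $c_1,c_2\asymp1$. For small $\epsilon$ they have a solution $A,B=O(\epsilon_n)$.

Let $K_n$ denote factors of the form $e^{C(n+1)^2}$. We obtain $\zeta_+-\zeta=O(K_n\epsilon_n\sigma^2)$ and $\zeta=O(K_n\epsilon_n\sigma)$. By (12), the correction $v\zeta$ is $O(K_n\epsilon_n\sigma)$, and its first difference is $O(K_n\epsilon_n\sigma^2)$.

The new error consists of $\zeta E'$ and the quadratic Taylor remainder of $\phi$. Cauchy's estimates give $\epsilon_{n+1}\le K_n\epsilon_n^2$. Since $\sum(n+1)^22^{-n}<\infty$, it follows that $\epsilon_n\le(C\epsilon)^{2^n}$ and $\sum K_n\epsilon_n\le C\epsilon$. This preserves (12) and proves the lemma. ∎

*Proof of Theorem 2(b).* Suppose that $q^5\mathcal D(p/q)\to0$ along a sequence of resonances with $q\to\infty$. We show that $\Gamma$ is a KAM curve. The symbols $o(\cdot)$ refer to this sequence and are uniform over the orbits concerned.

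Choose a convergent $p_i/q_i$ with $q_i\asymp q$ such that $p/q$ lies strictly between it and $\omega$. Minimizing orbits are ordered like rotations [17]. So a minimizing orbit with rotation number between $\omega$ and $p/q$ drifts by at most $1/q_i$ in $q_i$ steps. All these orbits are therefore slow, for a fixed $L$. This fixes $\rho$ and $a$ in Lemma 3.

Call a slow minimizing orbit $X$ *quiet* if $\phi=o(T^{-3})$ on $\frac12U(X)$. By the Schwarz lemma, the real orbits in a small fixed part of the chart of $F^tP$ follow $F^tP$ within phase distance $\kappa/q$. By (4) and the two-constants theorem, every $F^tP$ is quiet. The same theorem gives the following rule.

> If $X$ is quiet, and a slow minimizing orbit $X'$ belongs to its chart at a point of $\frac14U(X)$, then $X'$ is quiet.

We apply this rule in a bounded number of successive rounds, first along the resonance and then across to $\Gamma$.

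Let $\mathcal O$ be the set of minimizing orbits of rotation number $p/q$ with $X_{k+q}\ge X_k+p$. By Aubry–Mather theory [17, §5], $\mathcal O$ is closed, totally ordered, and invariant under $F$ and integer translations. It contains a heteroclinic orbit between any two neighbouring periodic members. Thus each periodic member is a limit of larger members. Each nonperiodic member $X$ is followed by the larger member $SX=F^qX-p$.

Let $P'$ be the next point of the periodic orbit to the right of $P$. By (6), $\Theta(P')-\Theta(P)=O(1/T)$. Define
$$\mathcal O_j=\{X\in\mathcal O:\ P\le X\le P',\ \ \Theta(X)-\Theta(P)\le ja/(2T)\}.$$
We claim that $F^tX$ is quiet for $X\in\mathcal O_j$ and $0\le t<q$. This holds for $j=0$.

Assume it for $j$, and take $X\in\mathcal O_j$. All backward iterates of $X$ under $S$ lie in $\mathcal O_j$, so $\phi(F^tX)=o(T^{-3})$ for every $t<q$. These numbers are the second differences of the sequence $\Theta(F^tX)-tp/q$. Its oscillation is $O(1/T)$, by (6) and $P\le X\le P'$.

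Comparing the first difference with its mean over the preceding $JT$ steps, we get, for every fixed $J$ and all $t\le q$,
$$|\Omega(F^tX)-p/q|\le \frac{C}{JT^2}+J\,o(T^{-2}).$$
Hence $\Omega(F^tX)=p/q+o(T^{-2})$, and $\Theta(SX)-\Theta(X)=o(1/T)$.

Let $X^*$ be the largest member of $\mathcal O_j$. Unless $X^*=P'$, there is a larger member within $\Theta$-distance $o(1/T)$. So $X^*$ lies within $o(1/T)$ of the upper limit defining $\mathcal O_j$. Every new member of $\mathcal O_{j+1}$ is then within $a/T$ of $X^*$. Lemma 3(ii) and the rule prove the claim for $j+1$.

After boundedly many steps we reach $P'$. The images of the interval $[P,P']$ under $F^t$, $0\le t<q$, and integer translations cover $\mathcal O$. We have therefore proved the following statement for $r=p/q$.

> **(Q$_r$)** There is a totally ordered family of quiet orbits, invariant under $F$ and integer translations, on which $\Omega=r+o(T^{-2})$ and whose values of $\Theta$ leave only gaps of length $o(1/T)$.

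Assume (Q$_r$). By Lemma 3(ii) the charts of nearby members agree. They join into one family $Y(\Theta,\Omega)$ on the strip
$$|{\rm Im}\,\Theta|<\rho/(4T),\qquad |\Omega-r|<\rho/(4T^2).$$
On this strip $\phi$ is periodic in $\Theta$ and is $o(T^{-3})$. By (4),
$$FY(\Theta,\Omega)=Y(\Theta+\Omega+\phi,\ \Omega+\phi)$$
near each member of the family. By analyticity this holds at all real points with $|\Omega-r|<\rho/(5T^2)$.

Let $r'$ lie between $p/q$ and $\omega$, with $|r'-r|\le\rho/(10T^2)$, and be of bounded type with a constant independent of $q$. Apply Lemma 4 at $r'$, with $\sigma$ a small fixed multiple of $1/T$. Its parameter $\epsilon$ is then $o(1)$.

We obtain a simple closed curve $t\mapsto Y(t+u,\ r'+u-u_-)$ around the cylinder. In the coordinates $(\Theta-\Omega,\Theta)$ it is a graph, and by (11) its image under $F$ is the same graph shifted vertically by $-\lambda$. Since $F$ preserves area and has zero flux, the curve meets its image. Hence $\lambda=0$.

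The curve is therefore a KAM curve with rotation number $r'$. Its orbits are minimizing and ordered, they satisfy $\Omega=r'+o(T^{-2})$, and they are quiet by the rule. Thus (Q$_r$) implies (Q$_{r'}$).

It remains to go from $p/q$ to $\omega$ by boundedly many such steps. The numbers between them have the form
$$r(t)=\frac{p_{i-1}t+p_{i-2}}{q_{i-1}t+q_{i-2}},$$
with $t$ in a fixed compact subset of $[1,\infty)$, and $|dr/dt|\le C/T^2$. Take $t$ in a fixed, sufficiently fine, finite net of quadratic irrationals. The resulting numbers $r(t)$ have uniformly bounded partial quotients and are spaced closely enough. For the last step take $r'=\omega$.

This produces a KAM curve with rotation number $\omega$. A twist map has at most one invariant curve with a given irrational rotation number [17], so this curve is $\Gamma$. The lower bound in (3) follows, and the upper bound is Theorem 1. ∎

*Proof of Theorem 2(a).* For a KAM curve, the drift in one step is comparable to the vertical distance from $\Gamma$. An orbit entering $\mathcal D(p/q)$ therefore comes within $O(T^{-2})$ of $\Gamma$. Use the Birkhoff normal form at $\Gamma$ to high order. For $0\le k\le2T$ and up to an arbitrarily high power of $1/T$, the sequence $y_k$ is quasi-periodic, with uniformly smooth profile and frequency $\omega'=\omega+O(T^{-2})$.

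Harmonics with $0<|j|\le cT$ satisfy $\|j\omega'\|\ge\gamma/(2|j|)$, and higher harmonics are negligible. Summation by parts gives
$$\Big|\sum w_ke^{2\pi ikj\omega'}\Big|\le C\big(T\|j\omega'\|\big)^{-2\beta-1}.$$
The two averages in (2) thus differ by $O(T^{-2\beta-1})$, and $D_T=O(T^{-4\beta-3})$. ∎

Beyond the break-up no hypothesis is needed. For every $K>K_g$ the golden cantorus of the standard map has a monotone hull function, so (5) gives $D_T\le CT^{-5}$ on it. Two orbits bounding a gap differ by a positive summable sequence $d_k$. After a time shift, their values of $\phi$ differ by $\sum_k(\Delta W)_{k+\lfloor T/4\rfloor}\,d_k$. By dominated convergence, $T^3$ times this sum tends to a nonzero multiple of $\sum d_k$. Hence the maximum of $D_T$ on the cantorus is $\asymp T^{-5}$ for large $T$.

These results show why the exponent 5 is independent of the universality class and of the continued fraction, as long as the latter is bounded. A larger rate is impossible for orbits that remain at their level. Under (R), a rate below $cq^{-5}$ near even one sufficiently deep resonance makes the curve analytic. The non-principal resonances emphasized in [7] therefore obey the same law as the principal ones.

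Several questions remain open. We have not proved (R) at $K_g$, and we know of no proof of it for any critical curve of an analytic map of the form (1). The lower bound at criticality is conditional in this sense. Our estimates concern the maximal rate at a fixed ratio $T/q$. They do not determine the prefactor measured in [7], and they do not show that the motion is stochastic over longer times. The transition rates between levels, which govern Poincaré recurrences, require further work.
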